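\documentclass[11pt, leqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[The Zariski-Lipman conjecture for surfaces]{A short proof of the theorem of Biswas, Gurjar and Kolte on the Zariski-Lipman conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
Abstract. Let $V$ be a normal surface whose smooth locus $V^0$ has trivial tangent bundle. We give a short proof that $V$ is smooth if it is projective, or if it is affine and $V^0$ is not of logarithmic general type. The proof uses neither the classification of open surfaces nor any previously known case of the Zariski-Lipman conjecture.
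\end{small}

\section*{Introduction}

This paper concerns the following conjecture of O. Zariski and J. Lipman.

\begin{conjecture}
A point $p$ of an algebraic variety $V$ over a field $k$ of characteristic $0$ is smooth whenever $\Der_k(\OO_{V,p})$ is a free $\OO_{V,p}$-module.
\end{conjecture}

Such a point is normal by a theorem of Lipman \cite{Li}. The conjecture holds for hypersurfaces (G. Scheja and U. Storch \cite{SS}), for positively graded rings (M. Hochster \cite{H}), for complete intersections (R. K\"allstr\"om \cite{K}) and for log canonical singularities (S. Druel \cite{D}, P. Graf and S. Kov\'acs \cite{GK}). I. Biswas, R.V. Gurjar and S.U. Kolte \cite{BGK} studied it for surfaces under global hypotheses, and proved Theorem 0.1 below. There have been several developments since then.

(i) Graf \cite[Corollary 1.3]{G} showed that every compact complex surface with trivial tangent sheaf is a torus. He attributes the proof to H. Bergner, and notes that the result also follows from work of K. Oeljeklaus and W. Richthofer. Smoothness of such a surface is deduced in \cite{G} and \cite{BG} from the conjecture for singularities of small genus, together with classification results for compact surfaces.

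(ii) M. Corr\^ea \cite{Co} found local smoothness criteria in terms of the foliations defined by a basis of derivations.

(iii) A preprint of OpenAI \cite{O} announces a singular normal affine surface with free tangent sheaf. We do not use this example. If it is correct, the conjecture is false in general, and the restriction on $\ol\kappa$ in Assertion (1) below cannot be removed.

We know of no proof of Assertion (1) other than that of \cite{BGK}. It treats the three values $-\infty,0,1$ of $\ol\kappa$ separately. It relies on the structure theorems of Miyanishi-Tsunoda and Kawamata, on Kawamata's addition theorem, on Fujita's classification of boundary divisors, and on \cite{SS} and \cite{H}.

Our proof treats the three values at once. The cone theorem for surfaces leads to a $\PP^1$-fibration with irreducible fibers, in which the boundary and the exceptional divisor have become two disjoint cross-sections. The residue theorem on the base curve then gives a contradiction. The projective case takes one paragraph, using the automorphism group.

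Several of the ideas have been used before. The passage from two disjoint cross-sections to a $k^*$-action is in \cite{BGK}, and K. Palka \cite{Pa} found the same structure on $\Q$-homology planes with a non-quotient singularity. Our way of producing the cross-sections is modelled on proofs of the Shokurov-Koll\'ar connectedness principle; see \cite[Proposition 3.3.2]{Pr} and \cite{HH}. The divisor $\Lambda$ in \S 2.2 is that of the Dolgachev-Pinkham-Demazure construction \cite{FZ}. The residue computation is an elementary form of the Chern class obstruction used in \cite{D}, \cite{GK} and \cite{G}.

Throughout, $k$ is algebraically closed of characteristic $0$, and $V^0$ is the smooth locus of a surface $V$. Write $V^0=X-\Delta$, with $X$ smooth and projective and $\Delta$ a simple normal crossing (SNC) divisor. The \emph{logarithmic Kodaira dimension} $\ol\kappa(V^0)$ is the Iitaka dimension of $K_X+\Delta$; it does not depend on the choice of $X$. Here is the theorem of \cite{BGK}, with their standing assumption of normality written out.

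\begin{theorem}
Let $V$ be a normal algebraic surface over $k$ such that $V^0$ has trivial tangent bundle.
\begin{enumerate}
\item If $V$ is affine and $\ol\kappa(V^0)\leq 1$, then $V$ is smooth.
\item If $V$ is projective, then it has at most one singular point, and $\ol\kappa(V^0)\leq 0$.
\item If $V$ is projective and $\ol\kappa(V^0)=0$, then $V$ is smooth.
\item If $V$ is projective and $\ol\kappa(V^0)=-\infty$, then some resolution $W$ of $V$ has a $\PP^1$-fibration over a smooth projective curve $C$, and $V$ is smooth when $C$ has genus at least $2$.
\item In the situation of (4), $V$ is smooth when $C$ is rational.
\item In the situation of (4), $V$ is smooth when $C$ is elliptic and some singular fiber has a non-reduced feather, that is, a multiple component which is not contracted in $V$.
\end{enumerate}
\end{theorem}

{\it Remark.} We prove a little more. In the affine case, freeness of the derivations at a single point suffices for smoothness at that point (Lemma 2.1). In the projective case $V$ is always smooth (Lemma 3.1). This includes the case left open in \cite{BGK}, which over $\C$ is already known by (i).

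\section{Preliminaries}

Let $Y$ be a normal projective $\Q$-factorial surface. A $\Q$-divisor on $Y$ is \emph{big} if its Iitaka dimension is $2$, or equivalently if it is the sum of an ample and an effective $\Q$-divisor. Bigness is preserved by adding a nef or an effective divisor, and by birational pull-back and push-forward. A big divisor has positive degree on the fibers of any fibration of $Y$ over a curve, and a big irreducible curve has positive self-intersection.

Let $S$ be an irreducible curve on a normal surface. A $k$-derivation of the function field is \emph{tangent to $S$} if it preserves both the local ring at the generic point of $S$ and its maximal ideal. Poles of rational differential forms are likewise tested at generic points of curves. Neither notion is affected by contracting other curves.

We will quote three standard theorems.

\begin{theorem}
Let $p$ be a singular point of a normal surface $V$. There is a resolution $\pi:W\to V$, which is an isomorphism over $V^0$ and has SNC exceptional divisor, such that every element of $\Der_k(\OO_{V,p})$ is tangent to every component of $\pi^{-1}(p)$.
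\end{theorem}

For $k=\C$ see \cite[Fact 2.2]{G}. For any $k$ it follows from Seidenberg's theorems that derivations extend to the normalization \cite{Se1} and preserve the ideal of an isolated singular point \cite{Se2}. Indeed, one obtains $W$ by normalized blow-ups of singular points of the surface (Zariski), followed by blow-ups of singular points of the reduced exceptional curve. A derivation preserves the ideal of each center, so it lifts at each step. The lift is tangent to the curves over $p$ because it preserves the ideal generated by $\mm_p$.

The next statement is the cone and contraction theorem for surfaces. For its validity over $k$, see the introduction of \cite{Fu}.

\begin{theorem}[{\cite[Theorems 3.2, 3.3 and Proposition 3.8]{Fu}}]
Let $Y$ be a normal projective $\Q$-factorial surface and $\Delta$ a $\Q$-divisor with coefficients in $[0,1]$. If $K_Y+\Delta$ is not nef, then it is negative on some extremal ray of $\ol{NE}(Y)$. Every such ray $R$ is spanned by a curve $\Gamma$ with $(K_Y+\Delta)\cdot\Gamma\geq -3$, and one of the following holds.
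\begin{enumerate}
\item $Y$ has Picard number $1$.
\item $R$ is spanned by an irreducible curve $L$ with $L^2<0$, and there is a birational morphism $\psi:Y\to Y'$ contracting exactly $L$. The surface $Y'$ is normal, projective and $\Q$-factorial, and has smaller Picard number.
\item $R$ is spanned by a fiber of a morphism $f:Y\to C$ onto a smooth projective curve, and all the fibers of $f$ are irreducible.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{MO}]
The identity component of the automorphism group of a projective variety $V$ is an algebraic group whose Lie algebra is the space of global $k$-derivations of $\OO_V$.
\end{theorem}

We also need a familiar form of adjunction, for which we include a proof.

\begin{lemma}
Let $\Delta$ be a reduced divisor on a normal projective $\Q$-factorial surface $Y$. If an irreducible curve $L\not\subset\Delta$ meets $\Delta$ in two distinct points, then $(K_Y+\Delta+L)\cdot L\geq 0$.
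\end{lemma}

\begin{proof}
Let $\mu:\widetilde Y\to Y$ be the minimal resolution, and let $\widetilde L,\widetilde\Delta$ be the proper transforms. Over each of the two points choose a shortest chain of exceptional curves joining $\widetilde L$ to $\widetilde\Delta$; it is empty if they already meet there. Let $\Theta$ be the sum of $\widetilde L$, $\widetilde\Delta$ and the two chains. If $S$ is $\widetilde L$ or a curve of one of the chains, then $(\Theta-S)\cdot S\geq 2$, so
$$
(K_{\widetilde Y}+\Theta)\cdot S=2p_a(S)-2+(\Theta-S)\cdot S\geq 0 .
$$
For any other exceptional curve $S$ we have $\Theta\cdot S\geq0$, and $K_{\widetilde Y}\cdot S\geq 0$ by minimality. Since $\mu^*L$ is effective and supported on $\widetilde L$ and the exceptional curves, $(K_Y+\Delta+L)\cdot L=(K_{\widetilde Y}+\Theta)\cdot\mu^*L\geq 0$.
\end{proof}

\section{Proof of Assertion (1) of Theorem 0.1}

The sheaf of derivations of a normal surface is reflexive, so it is free if the tangent bundle of $V^0$ is trivial. Hence Assertion (1) is a special case of the following.

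\begin{lemma}
Let $V$ be a normal affine surface and $p\in V$. Suppose that
\begin{enumerate}
\item $\Der_k(\OO_{V,p})$ is free, and
\item $\ol\kappa(V^0)\leq 1$.
\end{enumerate}
Then $p$ is a smooth point.
\end{lemma}

Assume that $p$ is singular. As $V$ is affine, the dual of $\Der_k(\OO_{V,p})$ has a basis $\alpha_1,\alpha_2$ consisting of $1$-forms regular on all of $V^0$. Let $\delta_1,\delta_2$ be the dual basis of derivations.

We consider triples $(Y,D,E)$, where $Y$ is a normal projective $\Q$-factorial surface with function field $k(V)$, and $D,E$ are reduced divisors on $Y$ such that
\begin{enumerate}
\item[(a)] $D\cap E=\emptyset$ and $E\neq 0$;
\item[(b)] $D$ is big and $K_Y+D+E$ is not big;
\item[(c)] $\alpha_1,\alpha_2$ have no poles outside $D\cup E$, and $\delta_1,\delta_2$ are tangent to every component of $E$.
\end{enumerate}

Such triples exist. Complete the resolution of Theorem 1.1 to a smooth projective surface $Y$ with $Y-V^0$ an SNC divisor. Let $E=\pi^{-1}(p)$, and let $D$ be the rest of $Y-V^0$. Then (a) and (c) hold. The regular functions on $V$ generate $k(V)$ and have poles only along $D$, so $D$ is big. Finally, $K_Y+D+E$ is not big because $\ol\kappa(V^0)\leq 1$.

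From now on $(Y,D,E)$ is a triple satisfying (a), (b) and (c) for which the Picard number of $Y$ is least. We make two claims, which are proved in \S 2.1 and \S 2.2.

\medskip
{\bf Claim 1.} {\it There is a $\PP^1$-fibration $f:Y\to C$ with irreducible fibers, of which $D$ and $E$ are cross-sections.}
\medskip

Choose a coordinate $t$ on the generic fiber with its zero on $E$ and its pole on $D$. Then $k(Y)=k(C)(t)$. Let $\partial_t$ be the $k(C)$-linear derivation $d/dt$.

\medskip
{\bf Claim 2.} {\it If a rational $1$-form $\alpha$ on $Y$ has no poles outside $D\cup E$, then $\alpha(\partial_t)$ has no pole along $E$.}
\medskip

Grant these claims, and apply the derivation $\partial_t=\alpha_1(\partial_t)\delta_1+\alpha_2(\partial_t)\delta_2$ to $t$. We get
$$
1=\alpha_1(\partial_t)\,\delta_1(t)+\alpha_2(\partial_t)\,\delta_2(t).
$$
The functions $\delta_i(t)$ vanish along $E$ by (c), and the functions $\alpha_i(\partial_t)$ have no pole along $E$ by Claim 2. So the right hand side vanishes along $E$. This contradiction proves Lemma 2.1.

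\subsection{Proof of Claim 1}

Put $P=K_Y+D+E$, choose an integer $r>0$ such that $rP$ is Cartier, and let
$$
M=3rP+(K_Y+E)=(3r+1)\Big(K_Y+\frac{3r}{3r+1}D+E\Big).
$$
If $M$ were nef, then $(3r+1)P=M+D$ would be big, contrary to (b). By Theorem 1.2 there is an extremal ray $R$ with $M\cdot R<0$. Moreover,
\begin{equation}\label{eqP}
P\cdot R\leq 0 .
\end{equation}
For if $P\cdot R>0$, then $(K_Y+E)\cdot R<0$. By Theorem 1.2 with $\Delta=E$, the ray $R$ is then spanned by a curve $\Gamma$ with $(K_Y+E)\cdot\Gamma\geq-3$. Since $rP\cdot\Gamma\geq 1$, this gives $M\cdot\Gamma\geq 0$, which is false.

Case (1) of Theorem 1.2 does not occur, because $D$ and $E$ are non-zero and disjoint.

Suppose that we are in case (2), and put $D'=\psi_*D$, $E'=\psi_*E$. We show that $(Y',D',E')$ satisfies (a), (b) and (c), which contradicts the choice of $Y$.

Property (c) and the bigness of $D'$ are inherited from $Y$. We have $P=\psi^*(K_{Y'}+D'+E')+eL$, where $e\geq 0$ by \eqref{eqP}. Hence $K_{Y'}+D'+E'$ is not big.

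If $D'$ met $E'$, then $L$ would meet both $D$ and $E$, and so lie in neither. Lemma 1.4 would give $P\cdot L\geq -L^2>0$, contrary to \eqref{eqP}.

If $E'=0$, then $E=L$. Take $K_Y$ to be the divisor of $\omega=\alpha_1\wedge\alpha_2$. By (c), $\delta_1\wedge\delta_2$ vanishes along $L$. As $\omega(\delta_1,\delta_2)=1$, the form $\omega$ has a pole along $L$. It has no pole along any other curve meeting $L$, by (a) and (c). Thus in $K_Y+E$ the coefficient of $L$ is $\leq 0$, and that of every other curve meeting $L$ is $\geq 0$. Since $L^2<0$ and $D\cdot L=0$, we get $M\cdot L=(3r+1)(K_Y+E)\cdot L\geq 0$, which is false. So $E'\neq0$, and case (2) is excluded.

We are therefore in case (3). Let $F$ be a general fiber of $f$. Since $D$ is big, $D\cdot F>0$, so $D$ meets every fiber. The fibers are irreducible and $E$ is disjoint from $D$, so every component of $E$ is horizontal. Hence $E\cdot F>0$, and in the same way every component of $D$ is horizontal. By \eqref{eqP},
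$$
0\geq P\cdot F=2g(F)-2+D\cdot F+E\cdot F .
$$
It follows that $F\cong\PP^1$ and $D\cdot F=E\cdot F=1$. This proves Claim 1.

\subsection{Proof of Claim 2}

Because the fibers are irreducible, there is a $\Q$-divisor $\Lambda=\sum_{q\in C}\lambda_q\,q$ on $C$ with
$$
\Div(t)=E-D+f^*\Lambda .
$$
Intersecting with the big irreducible curve $D$, we find
\begin{equation}\label{eqL}
\deg\Lambda=D^2>0 .
\end{equation}

Fix $q\in C$. Choose an integer $m>0$, a function $h\in k(C)$ and an affine neighborhood $U$ of $q$ on which $m\Lambda=\Div(h)$. On $f^{-1}(U)$ the function $u=t^m/h$ has divisor $m(E-D)$. Since $D\cap E=\emptyset$, it defines a morphism to $\PP^1$, which takes both values $0$ and $\infty$ on each fiber. The fibers being irreducible, the proper morphism $(f,u):f^{-1}(U)\to U\times\PP^1$ is finite.

Thus $Y_U:=f^{-1}(U)-(D\cup E)$ is affine, and its coordinate ring is the integral closure of $\OO(U)[u,u^{-1}]$ in $k(C)(t)$. This subring of $k(C)[t,t^{-1}]$ is stable under the substitutions $t\mapsto ct$, $c\in k^*$, so it is graded by the degree in $t$. In other words, these substitutions define a $k^*$-action on $Y_U$, and its Euler derivation $t\partial_t$ is regular on $Y_U$.

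As $\alpha$ has no horizontal poles other than $D$ and $E$, it is a finite sum
$$
\alpha=\sum_{n\in\mathbb Z}\theta_n,\qquad \theta_n=t^n\Big(a_n\frac{dt}{t}+\beta_n\Big),
$$
where $a_n\in k(C)$ and $\beta_n$ is a rational $1$-form on $C$. Then $\alpha(\partial_t)=\sum a_nt^{n-1}$, and we must show that $a_n=0$ for $n\leq 0$.

Each $\theta_n$ is a $k$-linear combination of the translates $\sum_j c^j\theta_j$ of $\alpha$, so it has no poles on $Y_U$. Neither has $\theta_n(t\partial_t)=a_nt^n$. Since $q$ is arbitrary, either $a_n=0$ or $\Div(a_n)+n\Lambda\geq 0$. By \eqref{eqL}, $a_n=0$ for $n<0$. Also, $a_0$ is a constant.

Finally, write
$$
\theta_0=\frac{a_0}{m}\,\frac{du}{u}+\Big(\frac{a_0}{m}\,\frac{dh}{h}+\beta_0\Big).
$$
Both $\theta_0$ and $du/u$ are without poles on $Y_U$. In characteristic $0$, a $1$-form on $C$ with a pole at $q$ pulls back to a form with a pole along $f^{-1}(q)$. So the form in parentheses is regular at $q$, and $\res_q\beta_0=-a_0\lambda_q$. Summing over all $q\in C$, the residue theorem gives $a_0\deg\Lambda=0$. By \eqref{eqL}, $a_0=0$. This proves Claim 2, and with it Lemma 2.1.

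\section{Proof of Assertions (2)--(6) of Theorem 0.1}

\begin{lemma}
Let $V$ be a normal projective surface such that $V^0$ has trivial tangent bundle. Then $V$ is smooth.
\end{lemma}

The proof rests on the classical fact that an algebraic group acting faithfully with a fixed point is affine (see \cite{Br}). We recall the argument for it.

\begin{proof}
By normality, the regular functions on $V^0$ are constant, and vector fields on $V^0$ extend to derivations of $\OO_V$. So the global derivations form a space of dimension $2$, which maps isomorphically onto the tangent space at each point of $V^0$. By Theorem 1.3, the group $G=\operatorname{Aut}^0(V)$ has dimension $2$ and all its orbits in $V^0$ are open. Hence $V^0$ is a single orbit $G/H$, with $H$ finite. Suppose that $V$ has a singular point $p$. The singular locus is finite and $G$ is connected, so $G$ fixes $p$ and acts linearly on each $\OO_{V,p}/\mm_p^n$. The kernels of these representations form a decreasing sequence of closed subgroups. Their intersection is trivial, since $\bigcap_n\mm_p^n=0$. So one of the kernels is trivial, and $G$ is affine. Then $V^0=G/H$ is an affine surface on which every regular function is constant, which is absurd.
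\end{proof}

Thus a projective surface $V$ as in Theorem 0.1 is smooth with trivial canonical bundle, and $\ol\kappa(V^0)=0$. This gives Assertions (2) and (3). It also shows that the hypothesis $\ol\kappa(V^0)=-\infty$ of Assertions (4), (5) and (6) is never satisfied, so these hold as well. The proof of Theorem 0.1 is complete.

\end{document}
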